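# Equilibria of Sequential Load Balancing: Computational Hardness for Identical Machines

Claude

*Autonomous unpublished manuscript*

## Abstract

In sequential load balancing, selfish jobs choose machines one after another, and each job pays the final load of its machine. Paes Leme, Syrgkanis and Tardos (2012) showed that computing the outcome of a subgame perfect Nash equilibrium (SPNE) is PSPACE-complete when the machines are unrelated and their number is unbounded. We settle the complexity for identical machines and for every fixed number of machines. We show that the problem is PSPACE-complete on just two identical machines, and on any larger fixed number. This holds even if the jobs arrive from heaviest to lightest, the equilibrium schedule is unique up to renaming the machines, and we only ask whether that schedule is optimal. For a fixed number of machines, large weights are necessary, since the problem has a pseudo-polynomial algorithm. Finally, when the number of identical machines is part of the input, we show that the problem is PSPACE-complete even with unary weights and three jobs per machine.

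## 1 Introduction

Load balancing is one of the basic models of algorithmic game theory (Koutsoupias and Papadimitriou, 1999). Each player owns a weighted job, places it on a machine, and wants that machine to be lightly loaded. On identical machines, a pure Nash equilibrium is easy to find: sort the jobs from heaviest to lightest and put each on a least loaded machine (Fotakis et al., 2002).

Players, however, often commit one at a time. A player who knows which jobs are still to come should care about the final load of a machine, and not about its current load. Paes Leme et al. (2012) proposed studying this extensive-form game through its subgame perfect Nash equilibria (SPNEs). They showed that computing an equilibrium outcome is PSPACE-complete.

Their theorem concerns *unrelated* machines, where a job may have a different size on each machine, and the number of machines is part of the input. This leaves two basic cases open: identical machines, and a fixed number of machines. To our knowledge, neither a polynomial-time algorithm nor NP-hardness was known in either case. The two cases meet in a very simple game, where people of known weights board two ferries in turn and everyone wants to end up on the lighter ferry. We show that this game is already as hard as the general one.

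### 1.1 Our Contributions

We determine the complexity of computing the equilibrium makespan on $m$ identical machines.

| | Binary weights | Unary weights |
|---|---|---|
| Fixed $m\ge2$ | PSPACE-complete (Theorem 6) | polynomial (Proposition 5) |
| $m$ part of the input | PSPACE-complete | PSPACE-complete (Theorem 11) |

The hardness results carry over to related and unrelated machines, which include identical machines as a special case. They do not depend on how ties are broken.

Our main result is the first row. It takes its central idea from Goldberg, Hollender and Tyrovolas (2026), who prove hardness for round-robin drafts with a constant number of agents. They chain gadgets whose values lie on geometrically separated scales, so that the same few agents can be reused in every gadget. The large scales force all moves except the choice of truth values, and the formula affects only a lowest-order term of the payoffs. We reuse two machines in the same way.

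Two new obstacles arise. First, their two-agent reduction writes the formula into a succinct utility function. Our costs are plain sums, so the jobs themselves must evaluate the formula. Second, their two agents have opposite goals, whereas all our jobs want the same thing. A job on one machine gains exactly when a job on the other loses, so no job is inherently existential or universal. We let the *sign* of the final imbalance carry the truth value and let its *magnitude* determine the quantifiers.

Geometric scales are unavailable with unary weights. For that case we give a second reduction, in which jobs communicate through the ranking of the machines by load.

### 1.2 Related Work

Most work on the sequential game concerns its inefficiency. Hassin and Yovel (2015) show that on identical machines the equilibrium makespan is at most $2-1/m$ times the optimum, and they also study the heaviest-first order. Unrelated machines are treated by Paes Leme et al. (2012), Bilò et al. (2015) and Chen et al. (2020). Chen and Xu (2020) cite the PSPACE-hardness of the unrelated case as a reason to study players with limited lookahead.

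Hardness of SPNEs is also known in other games, such as network routing with two players (Correa et al., 2015), sequential allocation with many agents (Kalinowski et al., 2013), and plurality voting with restricted ballots (Elkind, 2026).

Two further ingredients of our proofs have precedents. Evaluating a circuit in the digits of job weights goes back to the P-completeness of greedy list scheduling (Helmbold and Mayr, 1987), where jobs are not strategic. In Section 5, the use of players who evaluate gates and report back to the variable players follows the outline of the reduction of Paes Leme et al. (2012).

## 2 Preliminaries

An instance has $m$ identical machines and $n$ jobs with positive integer weights $w_1,\dots,w_n$, of total weight $W$.

**The game.** Jobs choose machines in the order $1,\dots,n$, each seeing all earlier choices. A *history* lists the choices of an initial segment of the jobs, and a complete history is a *schedule*. The *load* of a machine is the total weight placed on it. The *cost* of a job is the final load of its machine. The *makespan* of a schedule is its largest load, and $\mathrm{OPT}$ is the smallest possible makespan.

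Choosing a least loaded machine can be a mistake. Take two machines and weights $2,1,5$. If the second job takes the empty machine, the third job follows it there and it pays $6$. If it joins the first job, it pays only $3$.

A strategy of job $j$ assigns a machine to each history of length $j-1$. As every job moves once, subgame perfection takes the following form.

**Definition 1 (SPNE).** A strategy profile is an *SPNE* if there is no history at which the job to move can lower its cost by choosing another machine, given that later jobs follow the profile. It is an *$\varepsilon$-SPNE* if no such change lowers the cost by more than $\varepsilon\cdot\mathrm{OPT}$.

**Definition 2.** The input of $\text{PromiseMakespan}$ is an instance and a threshold $v$. It is promised that either all SPNEs have makespan at most $v$ or none do, and we must decide which. We write $\text{PromiseMakespan}_m$ when the number of machines is fixed to $m$.

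Hardness of this problem implies hardness of computing the schedule of any SPNE. It also implies hardness of deciding whether some SPNE, or every SPNE, meets the threshold. The problem is solvable in polynomial space, by running backward induction depth-first with a fixed tie-breaking rule.

Both reductions start from a quantified Boolean formula $\Phi=Q_1y_1\cdots Q_ky_k\,\psi$. Deciding whether $\Phi$ is true is PSPACE-complete (Stockmeyer and Meyer, 1973).

## 3 Structural Properties of SPNEs

On identical machines, every job can use every machine. The next lemma lets us restrict its options nonetheless.

**Definition 3.** A *script* is a non-empty, prefix-closed set of histories, called *regular*, in which every incomplete history can be extended by one more move. The *scripted game* allows only the moves that keep the history regular. The script has *capacity* $L$ if:

1. every regular schedule has makespan at most $L$; and
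2. whenever a job makes an irregular move at a regular history, the load of its machine immediately exceeds $L$.

**Lemma 4.** *If a script has a capacity, then every SPNE makes only regular moves at regular histories, and it restricts to an SPNE of the scripted game.*

*Proof.* We use backward induction over regular histories. By the induction hypothesis, a regular move leads to a regular schedule, so it costs at most $L$. An irregular move costs more than $L$, because loads never decrease. Hence the job makes a regular move. This move is optimal among all moves, and so also among the regular ones. ∎

We also record what standard dynamic programming achieves. The proof is in Appendix A.

**Proposition 5.** *For fixed $m$, an SPNE can be computed in time polynomial in $n$ and $W$. An $\varepsilon$-SPNE can be computed in time polynomial in the input length and $1/\varepsilon$.*

## 4 Hardness for a Fixed Number of Machines

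**Theorem 6 (PSPACE-completeness for two machines).** *For every fixed $m\ge2$, $\text{PromiseMakespan}_m$ is PSPACE-complete. This holds even if the weights are non-increasing, all SPNEs give the same schedule up to renaming the machines, and $v=\mathrm{OPT}$.*

We pass through the following abstraction.

**Definition 7.** In the *sign game* of a function $F\colon\{-1,1\}^r\to\mathbb Z$, players $1,\dots,r$ choose $x_1,\dots,x_r\in\{-1,1\}$ in turn, and player $j$ minimises $x_jF(x)$.

On two machines, named $+1$ and $-1$, job $j$ pays $(W+x_j\sum_i w_ix_i)/2$. So load balancing is the sign game of a *linear* function. We first show that sign games of circuits are hard. We then show that linear sign games can simulate them.

**Lemma 8.** *Given $\Phi$, we can construct in polynomial time a Boolean circuit for a function $F$ with the following properties. All values of $F$ are odd integers, and one of them is $1$. The sign game of $F$ has a unique SPNE outcome $x$. If $\Phi$ is true then $F(x)=1$, and otherwise $F(x)\le-3$.*

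*Proof.* The players choose $y_0,y_1,\dots,y_k$, where $+1$ stands for true and $y_0$ is new. Let $\tau(y)=1$ if $\psi$ holds and $\tau(y)=-1$ otherwise. Let $q_j=1$ if $y_j$ is universal and $q_j=-1$ if it is existential. Define

$$
M(y)=2^k+\sum_{j=1}^k q_jy_j2^{k-j},
\qquad
F(y)=\begin{cases}1&\text{if }y_0=-1,\\ 3\,\tau(y)M(y)&\text{if }y_0=1.\end{cases}
$$

The number $M(y)$ is positive and odd. If two assignments first differ at position $j\geq1$, then the one with $y_j=q_j$ has the larger value of $M$, because $2^{k-j}>\sum_{i>j}2^{k-i}$.

Suppose $y_0=1$. We claim that from every node the equilibrium continuation is unique, and that it has $F>0$ exactly when the remaining quantified formula is true. This is clear at the leaves. At a node of player $j$, let $F_+$ and $F_-$ be the values reached after $y_j=1$ and $y_j=-1$. The player compares the costs $F_+$ and $-F_-$. So it chooses $1$ if $F_++F_-<0$, and $-1$ if $F_++F_->0$.

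- If $y_j$ is universal, then $|F_+|>|F_-|$, and the sum has the sign of $F_+$. The result is $F_+$ if $F_+<0$, and $F_-$ otherwise. It is positive exactly when both values are positive.
- If $y_j$ is existential, then $|F_-|>|F_+|$, and the sum has the sign of $F_-$. The result is $F_-$ if $F_->0$, and $F_+$ otherwise. It is positive exactly when at least one value is positive.

This proves the claim. If instead $y_0=-1$, then $F=1$ and every later player strictly prefers $-1$.

The first player therefore pays $-1$ for choosing $y_0=-1$. For choosing $y_0=1$, it pays at least $3$ if $\Phi$ is true and at most $-3$ if $\Phi$ is false. The lemma follows. ∎

We now turn any circuit for a function $F\colon\{-1,1\}^r\to\mathbb Z$ with odd values into a load balancing instance. We assume $r\ge1$.

**The circuit.** We use wires $z_0,\dots,z_N$ with values in $\{-1,1\}$. Here $z_0=1$ is a constant and $z_1,\dots,z_r$ are the inputs. Each wire $t>r$ is a majority gate:

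$$
z_t=\operatorname{sign}(\sigma_t),\qquad \sigma_t=\sum_{i<t}a_{ti}z_i,
$$

where $\sigma_t$ is a sum of three earlier wires, each possibly negated, with repetitions allowed. Thus $\sigma_t\in\{\pm1,\pm3\}$ and $\sum_i|a_{ti}|\le3$. For $t\le r$ we put $a_{ti}=0$ and $\sigma_t=0$.

These gates express negation and conjunction, the latter as $\operatorname{sign}(z+z'-z_0)$. Hence they simulate any Boolean circuit. For $0\le i\le r$, we let gate $r+1+i$ copy wire $i$, with $\sigma_{r+1+i}=3z_i$. All later gates read these copies in place of $z_0,\dots,z_r$.

An odd integer $F$ with $|F|<2^B$ equals $\sum_{i<B}2^i(2b_i-1)$, where the $b_i$ are the binary digits of $(F+2^B-1)/2$. After adding gates that compute these digits, we may assume that

$$
F(z_1,\dots,z_r)=\sum_{t=0}^N c_tz_t
$$

for non-negative integers $c_t$, with $c_t=0$ for $t\le r$. Let $C=\sum_tc_t\ge1$.

**The jobs.** Wire $t$ receives a *scale* $u_t$ and a *message* $e_t$:

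$$
u_t=100^{\,N+1-t}\,C,\qquad e_t=c_t+\sum_{p>t}a_{pt}u_p .
$$

The message delivers the value of the wire to the gates that read it and to the output. We have

$$
|e_t|\le C+3\sum_{p>t}u_p<\frac{u_t}{100}+\frac{3u_t}{99}<\frac{u_t}{20}. \tag{1}
$$

Gadget $t$ consists of a *leader* followed by a *follower*, with these weights.

| | Leader | Follower |
|---|---|---|
| $0\le t\le r$ | $2u_t+e_t$ | $2u_t$ |
| $r<t\le N$ | $2u_t-e_t$ | $u_t$ |

Let $S$ be the total weight of the gadgets. Lemma 9 will show that $S$ is odd. The instance begins with $m-2$ *padding* jobs of weight $(S+1)/2$, and continues with gadgets $0,1,\dots,N$. All weights have polynomially many bits.

The weights are non-increasing. For $t\le r$ we have $e_t=3u_{r+1+t}>0$, and together with (1) this shows that the gadget weights decrease. Also $S\ge4u_0+e_0+4u_1>2(2u_0+e_0)$, so a padding job is heavier than the first leader.

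**The script.** Each padding job takes an empty machine, and so does leader $0$. We name the machine of leader $0$ as $+1$, and the remaining empty machine as $-1$. All later jobs use these two machines, as follows.

- For $1\le t\le r$, leader $t$ may choose either machine. Its choice defines $z_t$.
- For $0\le t\le r$, follower $t$ chooses $-z_t$.
- For $t>r$, leader $t$ chooses $-z_t$, where $z_t$ is the value of the gate. Follower $t$ chooses $-(\sigma_t-2z_t)$, which lies in $\{-1,1\}$.

Let $d$ denote the current load of machine $+1$ minus that of machine $-1$.

**Lemma 9.** *In a regular history, just before gadget $t$ we have $d=\sigma_tu_t+\rho$ with $|\rho|<u_t/20$. After the last gadget, $d=F(z_1,\dots,z_r)$.*

*Proof.* For $t\le r$, gadget $t$ changes $d$ by $z_t(2u_t+e_t)-2z_tu_t=z_te_t$. For $t>r$, it changes $d$ by

$$
-z_t(2u_t-e_t)-(\sigma_t-2z_t)u_t=z_te_t-\sigma_tu_t .
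$$

In both cases the change is $z_te_t-\sigma_tu_t$. By induction, once gadgets $0,\dots,t-1$ have been played,

$$
d=\sum_{i<t}c_iz_i+\sum_{p\ge t}\Big(\sum_{i<t}a_{pi}z_i\Big)u_p .
$$

The coefficient of $u_t$ is $\sigma_t$. The other terms have total absolute value at most $C+3\sum_{p>t}u_p$, which is less than $u_t/20$ by (1). For $t=N+1$, only $\sum_ic_iz_i=F$ remains. ∎

The final value of $d$ has the same parity as $S$, so $S$ is indeed odd.

**Lemma 10.** *The script has capacity $L=(S+C)/2$.*

*Proof.* By Lemma 9, the loads in a regular schedule are $(S+F)/2$, $(S-F)/2$ and, on the padded machines, $(S+1)/2$. As $|F|\le C$, all of them are at most $L$.

Every job weighs at least $u_N=100C$. So a job that joins a padding job raises that machine above $L$.

The only other irregular move is for a job of some gadget $t$ to choose the wrong machine $s\in\{-1,1\}$. Let $d'$ be the difference just after this move, and let $R$ be the total weight of the later jobs. Machine $s$ now has load $(S+sd'-R)/2$. It therefore suffices to show that $sd'-R>C$.

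Each gadget $p$ weighs less than $5u_p$, so the gadgets after $t$ together weigh less than $u_t/10$. Moreover $|\rho|+|e_t|<u_t/10$, by (1) and Lemma 9. This gives the following bounds.

| Job | Wrong choice $s$ | $sd'$ is more than | $R$ is less than |
|---|---|---|---|
| follower, $t\le r$ | $z_t$ | $3.9\,u_t$ | $0.1\,u_t$ |
| leader, $t>r$ | $z_t$ | $2.9\,u_t$ | $1.1\,u_t$ |
| follower, $t>r$ | $\sigma_t-2z_t$ | $1.9\,u_t$ | $0.1\,u_t$ |

The second row uses $z_t\sigma_t\ge1$. In every row, $sd'-R>u_t>C$. ∎

*Proof of Theorem 6.* Apply the construction to the function $F$ of Lemma 8. By Lemmas 4 and 10, every SPNE restricts to an SPNE of the scripted game. There, the choices of the padding jobs and of leader $0$ only fix the names of the machines. The only other jobs with a choice are leaders $1,\dots,r$. By Lemma 9, leader $j$ pays $(S+z_jF)/2$, so these leaders play exactly the sign game of $F$.

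By Lemma 8, the equilibrium schedule is therefore unique up to renaming. Its makespan is $(S+|F|)/2$. This equals $v=(S+1)/2$ if $\Phi$ is true, and it is at least $v+1$ if $\Phi$ is false.

Finally, $F$ takes the value $1$ somewhere, so some schedule has makespan $v$. The total weight is $mv-1>m(v-1)$, so no schedule does better. Hence $v=\mathrm{OPT}$. ∎

## 5 Hardness for Unary Weights

By Proposition 5, small weights make the problem easy on a fixed number of machines. We now show that they do not help on many machines.

**Theorem 11 (Strong PSPACE-completeness).** *$\text{PromiseMakespan}$ is PSPACE-complete even if the weights are written in unary, $n=3m$, and all SPNEs give the same schedule up to renaming the machines.*

We again use an intermediate game.

**Definition 12.** A *relay game* has sites $1,\dots,K$ and players $1,\dots,N$. Player $j$ *reads* a site $\mathrm{in}(j)$ and *writes* to a site $\mathrm{out}(j)$. Every site has at least one writer. The players move in order, and each either *fires* or *waits*. Player $j$ is *shielded* if some writer of $\mathrm{in}(j)$ fires, or if some reader $i<j$ of $\mathrm{in}(j)$ waits. Firing costs $1$. Waiting costs $0$ for a shielded player and $2$ for any other player.

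A writer may move after the reader it shields. This is how the value of the formula will reach the variable players.

**From the formula to a relay game.** By adding a dummy variable, we may assume that $y_1$ is existential and does not occur in $\psi$. Take a circuit of NOR gates that has a gate for $\psi$ and a gate for $\neg\psi$. We may assume that every gate has an input, and that each variable feeds exactly one gate, namely its own negation.

There is one site for each gate, and one *home* site $h_i$ for each variable. We number the sites so that $h_1=K$. There are three kinds of players.

- The *variable player* of $y_i$ reads $h_i$ and writes to the gate that negates $y_i$. Firing means that $y_i$ is true.
- For each wire from a gate $g$ to a gate $g'$, a *wire player* reads $g$ and writes to $g'$.
- The *feedback player* of $y_i$ writes to $h_i$. It reads the gate for $\psi$ if $y_i$ is existential, and the gate for $\neg\psi$ if $y_i$ is universal.

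The variable players move first, in the order of the quantifiers. The other players follow in a topological order of the gates they read. Hence all writers of a gate move before all of its readers. Let $j^*$ be the feedback player of $y_1$.

**Lemma 13.** *This relay game has a unique SPNE outcome. If $\Phi$ is true, then player $1$ waits and player $j^*$ fires. Otherwise, player $1$ fires and player $j^*$ waits.*

*Proof.* Fix any choices of the variable players. We show by induction on the order of play that a reader of a gate fires exactly when that gate is true. When such a reader moves, the writers of the gate have already moved, and their actions are the inputs of the gate. If some input is true, the reader is shielded and waits. If no input is true, then all earlier readers of this gate have fired. The reader is then not shielded, and it fires.

The variable player of $y_i$ is the only reader of $h_i$. So it is shielded exactly when its feedback player fires. This happens when $\psi$ takes the value favoured by $Q_i$, which is true for $\exists$ and false for $\forall$. The variable player therefore waits if waiting leads to the favoured value, and fires otherwise. Both preferences are strict.

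It follows that play reaches the favoured value exactly when at least one of the player's two moves leads to it. By backward induction, the equilibrium value of $\psi$ at each variable node is the value of the remaining quantified formula. As $y_1$ does not occur in $\psi$, the lemma follows. ∎

**From the relay game to machines.** Define

$$
\alpha_j=4N\cdot\mathrm{out}(j)+j,\qquad \beta_j=4N\cdot\mathrm{in}(j)+N+j,
$$

$$
P=4N(K+1),\qquad G=P+4N+1,\qquad \Gamma=3G,\qquad T=3N\Gamma,\qquad g_j=(N+1-j)\Gamma .
$$

The numbers $\alpha_j$, $\alpha_j+2N$, $\beta_j$ and $\beta_j+2N$ all lie in $[1,P]$. There are $m=2N$ machines, and the jobs arrive in three phases of $2N$ jobs each.

1. For each $j$, there are two jobs, of weights $T-g_j+\alpha_j$ and $T-g_j+\alpha_j+2N$. Their machines will be called the *light* and the *heavy* machine of pair $j$.
2. For $j=1,\dots,N$ in turn, there is a *player job* of weight $g_j+\beta_j-\alpha_j$, followed by a *partner* of weight $g_j$.
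3. For $s=1,\dots,K$ in turn, there is one job of weight $G+4N$, followed by $n_s-1$ jobs of weight $G$. Here $n_s$ is the number of readers plus the number of writers of site $s$.

All weights are positive and bounded by a polynomial in $N$ and $K$.

The script has two rules. No machine receives two jobs from the same phase, and the two phase-2 jobs of index $j$ use the machines of pair $j$.

**Lemma 14.** *The script has capacity $L=T+2G-1$.*

*Proof.* After a regular phase 2, pair $j$ has loads $T+\beta_j$ and $T+\alpha_j+2N$, or loads $T+\beta_j+2N$ and $T+\alpha_j$. So all loads lie in $(T,T+P]$. Phase 3 adds at most $G+4N$ to each, and $T+P+G+4N=L$.

We now check the irregular moves. Two phase-1 jobs together weigh more than $2(T-N\Gamma)=T+N\Gamma>L$.

A phase-2 job of index $j$ weighs more than $g_j-P$. An irregular move puts it on one of two kinds of machine. A machine that already has a phase-2 job has load more than $T\geq T-g_j+\Gamma$. A machine of a pair $i>j$ has load more than $T-g_i\ge T-g_j+\Gamma$. In both cases the new load exceeds $T+\Gamma-P>L$.

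Finally, a machine with two phase-3 jobs has load more than $T+2G$. ∎

We say that player $j$ *waits* if its player job takes the light machine of pair $j$, and *fires* if it takes the heavy one. The partner must take the other machine.

**Lemma 15.** *In every SPNE of the scripted game, after any regular phase 2, player job $j$ ends up paying $T+G+\beta_j+2N\kappa_j$. Here $\kappa_j$ is the cost of player $j$ in the relay game.*

*Proof.* After phase 2, write each load as $T+4Ns+o$ with $1\le o\le4N$. We call $s$ the *site* of the machine and $o$ its *offset*. The machine of player job $j$ has site $\mathrm{in}(j)$, and the machine of its partner has site $\mathrm{out}(j)$. Their offsets are as follows.

| | Player job | Partner |
|---|---|---|
| $j$ waits | $N+j$ | $2N+j$ |
| $j$ fires | $3N+j$ | $j$ |

Thus all loads are distinct, and site $s$ contains exactly $n_s$ machines, whatever the players do.

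In the scripted game, no later job can join a phase-3 job. So each phase-3 job takes the least loaded machine that is still available. The machines are therefore served in increasing order of load. The lowest machine of each site receives $G+4N$, and every other machine receives $G$.

Suppose $j$ fires. Its site has a writer, whose partner's machine has offset at most $3N$. So the machine of $j$ is not the lowest in the site, and $j$ pays $T+\beta_j+2N+G$.

Suppose $j$ waits. The smaller offsets in its site come precisely from writers that fire and from readers $i<j$ that wait. So $j$ pays $T+\beta_j+G$ if it is shielded, and $4N$ more otherwise. ∎

*Proof of Theorem 11.* By Lemmas 4 and 14, every SPNE restricts to an SPNE of the scripted game. Phase 1 only fixes the names of the machines. By Lemma 15, the player jobs then play the relay game. By Lemma 13, the equilibrium schedule is unique up to renaming.

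Let $v=T+4NK+G+4N+j^*$. A machine in a site $s<K$ has final load at most $T+4NK+G+4N<v$. Site $K$ contains two machines: that of player job $1$ and that of the partner of $j^*$.

If $\Phi$ is true, their offsets are $N+1$ and $j^*$. The partner's machine is the lower one and ends with load $v$. The other ends with load $T+4NK+G+N+1<v$. So the makespan is $v$.

If $\Phi$ is false, their offsets are $3N+1$ and $2N+j^*$. The partner's machine is again the lower one, and it ends with load $v+2N$. So the makespan exceeds $v$. ∎

**Corollary 16.** *Unless $\mathsf P=\mathsf{PSPACE}$, no algorithm computes the schedule of an $\varepsilon$-SPNE in time polynomial in the input length and $1/\varepsilon$ when $m$ is part of the input.*

*Proof.* Costs are integers and $\mathrm{OPT}\le W$. So for $\varepsilon=1/(W+1)$, every $\varepsilon$-SPNE is an SPNE. In the instances of Theorem 11, $W$ is polynomially bounded. ∎

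## 6 Conclusion

We have classified the complexity of equilibria in sequential load balancing on identical machines. The problem is PSPACE-complete for every fixed $m\ge2$, even in the heaviest-first order, where the greedy rule yields a pure Nash equilibrium. It is pseudo-polynomial for fixed $m$, and strongly PSPACE-complete when $m$ is part of the input.

Two refinements remain. Our unary reduction does not present the jobs in non-increasing order, and we do not know whether it can be made to. Corollary 16 also leaves open whether an $\varepsilon$-SPNE can be computed in polynomial time for each constant $\varepsilon$ and unbounded $m$.

## A Omitted Proofs

*Proof of Proposition 5.* Run backward induction, breaking ties towards the machine of smallest index. The continuation from a history then depends only on the next job and the current load vector. There are at most $n(W+1)^m$ such pairs. The final load vector of each pair is obtained from $m$ table entries for the following job. This gives an SPNE in the stated time, and the argument also allows weights equal to zero.

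For the second claim, let $\theta=\varepsilon W/(mn)$ and $w'_j=\lfloor w_j/\theta\rfloor$. The new weights sum to at most $mn/\varepsilon$, so we can compute an SPNE of the rounded game in polynomial time. Use the same strategies, as functions of the history, in the original game.

In any schedule, a machine with rounded load $\ell$ has true load in $[\theta\ell,\theta\ell+n\theta]$. No deviation lowers a job's rounded cost. Hence no deviation lowers its true cost by more than $n\theta=\varepsilon W/m\le\varepsilon\cdot\mathrm{OPT}$. ∎
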